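\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\defined}{{\downarrow}}
\newcommand{\name}[1]{\ulcorner #1 \urcorner}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Groupoids can be read off from the Frobenius law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Heunen, Contreras and Cattaneo
  that special dagger Frobenius algebras in the category of relations are
  groupoids. One inclusion of the Frobenius law is the associative law of a
  category, and the other supplies inverses. Neither the associativity axiom
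  nor a uniqueness lemma is needed. We then treat morphisms, where the
  original statements need correcting, and show that relative H*-algebras
  are groupoids as well.
\end{abstract}

\maketitle

\section{Introduction}

An equation between relations consists of two inclusions. For the Frobenius
law of a partial multiplication, each has a meaning of its own. One says that
if $ab$ and $bc$ are defined, then $a(bc)$ and $(ab)c$ are defined and equal.
The other says that every commuting square has a diagonal. This article uses
that observation to prove the theorem of Heunen, Contreras and
Cattaneo~\cite[Theorems~7 and~12]{hcc} that special dagger Frobenius algebras
in the category of sets and relations are the same as groupoids. The
commutative case is due to Pavlovic~\cite{pavlovic}.

The proofs in~\cite[Section~2.1]{hcc}, \cite[Appendix~A]{heunentull}
and~\cite[Chapter~5]{heunenvicary} are elementary and follow a common plan,
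which also underlies the more general analysis in~\cite{mehtazhang}. They
first use the associativity axiom to show that each element has a unique unit
on either side, and then turn to composability and inverses. But associativity
of a relation only says that $a(bc)$ is defined precisely when $(ab)c$ is, and
that they then agree. Even with units, it does not make elements with matching
source and target composable~\cite[Section~6]{cds}. So that plan has to
combine two laws.

The proof in Section~\ref{sec:frob} uses only the Frobenius law. It picks
units arbitrarily, obtains inverses at once, and then proves a single
equivalence: $ab$ is defined if and only if the source of $a$ is the target
of~$b$. The associativity axiom is never invoked, and the lemmas on uniqueness
of units and of inverses disappear.

Several ingredients are not new. The substitution that produces inverses comes
from~\cite[Lemma~5]{hcc}, and the easy converse in
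Subsection~\ref{subsec:converse} is the argument of~\cite[Section~2.2]{hcc}.
Deciding composability by multiplying with inverses is standard practice with
the groupoid axioms of Hahn and Renault~\cite{hahn,renault}. It is also known
that the associativity axiom can be derived from the others by a separate
diagrammatic computation~\cite{abramskyheunen,mehtazhang}. What we add is that
half of the Frobenius law already \emph{is} the associative law in the form of
Hahn and Renault, and that starting from it removes the steps just mentioned.
No outside result is used in the proofs.

Subsection~\ref{subsec:functoriality} extends the correspondence to morphisms.
Here the statements of~\cite[Section~2.3]{hcc} do not hold exactly as
printed,\footnote{All statement numbers and comments refer to the arXiv version
of~\cite{hcc}.} so we give counterexamples and prove corrected versions.
Finally, Section~\ref{sec:hstar} shows that the non-unital structures
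of~\cite[Section~3]{hcc} have units automatically, so that the same theorem
classifies them too.

\section{Frobenius algebras and groupoids}
\label{sec:frob}

We identify the objects of a small category with their identity morphisms. A
\emph{groupoid} is then a set $X$ with a subset $U$, functions
$s,t \colon X \to U$, and a product $ab$ defined exactly when $s(a)=t(b)$,
subject to the following axioms. For $u \in U$ and composable $a,b,c$,
\begin{gather*}
  s(u)=u=t(u), \qquad s(ab)=s(b), \qquad t(ab)=t(a), \\
  a\,s(a)=a=t(a)\,a, \qquad a(bc)=(ab)c,
\end{gather*}
and each $a$ has an inverse $a'$, meaning that $aa'=t(a)$ and $a'a=s(a)$.

Write $r \colon X \relto Y$ for a morphism of the category $\cat{Rel}$ of sets
and relations, and $r^\dag$ for its converse. The monoidal product is the
Cartesian product of sets. We regard subsets of $X$ as relations
$1 \relto X$.

\begin{definition}[\cite{hcc}]
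  A \emph{relative Frobenius algebra} is a set $X$ with a relation
  $m \colon X \times X \relto X$ such that
  \begin{gather}
    (1 \times m) \circ (m^\dag \times 1) = m^\dag \circ m
      = (m \times 1) \circ (1 \times m^\dag), \tag{F} \\
    m \circ m^\dag = 1, \tag{M} \\
    m \circ (1 \times m) = m \circ (m \times 1), \tag{A} \\
    m \circ (U \times 1) = 1 = m \circ (1 \times U)
      \quad \text{for some } U \subseteq X. \tag{U}
  \end{gather}
\end{definition}

Let us spell this out in elements. Condition (M) says that $m$ is
single-valued and surjective. Write $ab$ for its value at $(a,b)$, and
$ab\defined$ when there is one. Throughout, \emph{an equation between products
asserts that both sides are defined}.

Call $u$ \emph{left neutral} if $ua=a$ whenever $ua\defined$, \emph{right
neutral} if $au=a$ whenever $au\defined$, and \emph{neutral} if it is both.
Condition (U) says that the elements of $U$ are neutral, and that for each $a$
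there are $u,v \in U$ with $au=a=va$.

The two equations in (F) are each other's dagger, and the second one reads
\begin{equation}
  ab=cd \iff \exists e .\; ae=c \text{ and } ed=b. \tag{F$'$}
\end{equation}

\subsection{From algebras to groupoids}

In this subsection $m$ is any single-valued relation satisfying (F) and (U).
We do not assume (A).

\begin{definition}\label{def:st}
  For each $a \in X$, pick any $s(a),t(a) \in U$ with $a\,s(a)=a=t(a)\,a$.
\end{definition}

\begin{lemma}
  For all $a,b,c \in X$:
  \begin{gather}
    \text{if } ab\defined \text{ and } bc\defined,
      \text{ then } a(bc)=(ab)c; \label{eq:assoc} \\
    \text{there is } a' \text{ with } aa'=t(a) \text{ and } a'a=s(a).
      \label{eq:inverse}
  \end{gather}
\end{lemma}
\begin{proof}
  For~\eqref{eq:assoc}, read (F$'$) from right to left, with the middle
  factor as the witness~$e$. For~\eqref{eq:inverse}, apply (F$'$) from left
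  to right to $a\,s(a)=t(a)\,a$.
\end{proof}

In pictures, \eqref{eq:inverse} is the familiar fact that a morphism with the
lifting property against itself is invertible.
\[
  \xymatrix{
    \bullet \ar[r]^{b} \ar[d]_{d} & \bullet \ar[d]^{a} \\
    \bullet \ar[r]_{c} \ar@{-->}[ur]|{e} & \bullet
  }
  \qquad\qquad
  \xymatrix{
    \bullet \ar[r]^{s(a)} \ar[d]_{a} & \bullet \ar[d]^{a} \\
    \bullet \ar[r]_{t(a)} \ar@{-->}[ur]|{a'} & \bullet
  }
\]

\begin{lemma}\label{lem:composable}
  The product $ab$ is defined if and only if $s(a)=t(b)$.
\end{lemma}
\begin{proof}
  If $s(a)=t(b)$, then \eqref{eq:assoc} for the triple $(a,s(a),b)$ gives
  $ab\defined$. Conversely, let $ab\defined$. Then \eqref{eq:assoc} for
  $(a',a,b)$ gives $s(a)\,b\defined$, and so \eqref{eq:assoc} for
  $(s(a),b,b')$ gives $s(a)\,t(b)\defined$. Both factors are neutral, so
  $s(a)=s(a)\,t(b)=t(b)$.
\end{proof}

\begin{theorem}\label{thm:main}
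  The data $(X,U,s,t,m)$ form a groupoid.
\end{theorem}
\begin{proof}
  Only the sources and targets of identities and of products remain to be
  checked. If $u \in U$, then $s(u)=u\,s(u)=u$ and $t(u)=t(u)\,u=u$. If
  $ab\defined$, then $(ab)b'$ and $a'(ab)$ are defined by~\eqref{eq:assoc}.
  So are $bb'$ and $a'a$, and Lemma~\ref{lem:composable} gives
  $s(ab)=t(b')=s(b)$ and $t(ab)=s(a')=t(a)$.
\end{proof}

Making all the choices of Definition~\ref{def:st} at once is only a
convenience, and the axiom of choice is not needed. The proof of
Lemma~\ref{lem:composable} involves the units of just two elements, and works
however they are picked. Applied to the pairs $(a,a')$ and $(a',a)$, with the
units of $a'$ held fixed, it shows that there was only one candidate for each
of $s(a)$ and $t(a)$.

\subsection{From groupoids to algebras}
\label{subsec:converse}

The other direction is a direct check.

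\begin{theorem}\label{thm:bijection}
  Taking the graph of the product is a bijection from groupoids to relative
  Frobenius algebras.
\end{theorem}
\begin{proof}
  The product of a groupoid is single-valued, and it is surjective because
  $a=a\,s(a)$, so (M) holds. The identities witness (U). Both sides of (A)
  are defined at $(a,b,c)$ exactly when $s(a)=t(b)$ and $s(b)=t(c)$, and then
  they agree. As for (F$'$), if $ae=c$ and $ed=b$, then $ab=aed=cd$. If
  $ab=cd$, then $t(a)=t(c)$, and $e=a^{-1}c$ satisfies $ae=c$ and
  $ed=a^{-1}ab=b$.

  The assignment is surjective by Theorem~\ref{thm:main}. It is injective
  because the product determines the groupoid: the identities are the
  idempotents, and $s(a)$ and $t(a)$ are the only identities that compose
  with $a$ on the right and on the left.
\end{proof}

\subsection{Functoriality}
\label{subsec:functoriality}

Let $X$ and $Y$ be relative Frobenius algebras, and hence groupoids. For a
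relation $r \colon X \relto Y$, write $r(a)$ for the set of elements related
to~$a$, and $\name{r} \colon 1 \relto X \times Y$ for $r$ regarded as a subset.
Products and inverses of subsets are taken elementwise, omitting undefined
products. Let $\sigma$ be the swap, and put $\eta=\name{1}$.

\begin{definition}
  We consider the following conditions on $r$, of which the first two are
  taken from~\cite[Definition~13]{hcc}:
  \begin{gather}
    (m_X \times m_Y) \circ (1 \times \sigma \times 1) \circ
      (\name{r} \times \name{r}) = \name{r}, \tag{R} \\
    (r \times \eta^\dag) \circ (m_X^\dag \times 1) \circ (U_X \times 1)
      = (U_Y^\dag \times 1) \circ (m_Y \times 1) \circ (r \times \eta),
      \tag{I} \\
    r \circ m_X \subseteq m_Y \circ (r \times r), \tag{P} \\
    r \circ U_X \subseteq U_Y. \tag{Q}
  \end{gather}
  Call $r$ a \emph{multi-valued functor} if $r(ab) \subseteq r(a)r(b)$
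  whenever $ab\defined$, and $r(u)$ consists of identities whenever $u$ is an
  identity.\footnote{This is how we read~\cite[Definition~21]{hcc}. If $r(u)$
  should instead \emph{contain} an identity, replace (Q) by
  $U_X \subseteq r^\dag \circ U_Y$. If all values should be nonempty, add
  $1 \subseteq r^\dag \circ r$. The proofs are the same.}
\end{definition}

Inclusions such as (P) are the usual way to define morphisms of monoids in
$\cat{Rel}$; see~\cite{jencovajenca,cds}.

\begin{theorem}\label{thm:morphisms}
  Let $r \colon X \relto Y$ be a relation.
  \begin{enumerate}
  \item[(a)] It satisfies \textup{(I)} if and only if $r(a^{-1})=r(a)^{-1}$
    for all $a$. It satisfies \textup{(R)} and \textup{(I)} if and only if it
    is a subgroupoid of $X \times Y$.
  \item[(b)] It satisfies \textup{(P)} and \textup{(Q)} if and only if it is
    a multi-valued functor. Such an $r$ has a right adjoint if and only if it
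    is a functor, and then it also satisfies \textup{(R)} and \textup{(I)}.
  \item[(c)] It satisfies \textup{(P)} with equality if and only if
    $r(a)r(b)$ equals $r(ab)$ when $ab\defined$ and is empty otherwise. A
    functor does so if and only if it is injective on objects.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (a) A product is an identity exactly when its factors are mutually inverse.
  So the two sides of (I) send $a$ to $r(a^{-1})$ and to $r(a)^{-1}$, and (I)
  says that the subset $r$ of the groupoid $X \times Y$ is closed under
  inverses. Condition (R) says that $rr=r$ in that groupoid. Given (I), this
  is equivalent to $rr \subseteq r$, because $x=(xx^{-1})x$.

  (b) The left side of (P) sends $(a,b)$ to $r(ab)$, or to the empty set if
  $ab$ is undefined. The right side sends it to $r(a)r(b)$. Condition (Q) is
  the condition on identities. Next, suppose that $q$ is right adjoint
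  to~$r$, that is, $1 \subseteq q \circ r$ and $r \circ q \subseteq 1$. Then
  each $a$ has some $y \in r(a)$ with $a \in q(y)$, whence $r(a)=\{y\}$. So
  $r$ is a function. Conversely, a function $r$ has right adjoint $r^\dag$.
  The graph of a functor is a subgroupoid, so the last claim follows
  from~(a).

  (c) The first claim follows from the description of (P) just given. For a
  functor it says that $r(s(a))=r(t(b))$ implies $s(a)=t(b)$, which is
  injectivity on objects.
\end{proof}

\begin{corollary}\label{cor:categories}
  The category of relative Frobenius algebras and relations satisfying
  \textup{(P)} and \textup{(Q)} is isomorphic to the category of groupoids
  and multi-valued functors. Its subcategory of relations that have a right
  adjoint is isomorphic to the category $\cat{Gpd}$ of groupoids and functors.
\end{corollary}
\begin{proof}
  Identities satisfy (P) and (Q), and these conditions pass to composites
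  because composition of relations is monotone. Theorem~\ref{thm:bijection}
  matches the objects. Theorem~\ref{thm:morphisms}(b) matches the morphisms
  without changing the underlying relations, and so preserves identities and
  composition.
\end{proof}

These statements depart from~\cite[Section~2.3]{hcc} in two ways.

First, \cite[Definition~17]{hcc} asks for (I) and for equality in (P).
Parts (a) and (c) of Theorem~\ref{thm:morphisms} describe the resulting
morphisms exactly. They do not include the functor from the discrete groupoid
on two objects to the trivial group, so the correspondences
of~\cite[Theorems~19 and~22]{hcc} miss some functors. In the case of
Theorem~19 no other isomorphism exists either. Indeed, $\cat{Gpd}$ has a
terminal object, while the category of groupoids and functors injective on
objects has none, as no set receives an injection from every set.
Corollary~\ref{cor:categories} is the corrected form of these two theorems.

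Second, the relations in Theorem~\ref{thm:morphisms}(a) do not form a
category. Let $A$ and $B$ be the two factors of the group
$K=\mathbb{Z}/2 \times \mathbb{Z}/2$, and let $H=A \sqcup B$, a groupoid with
two objects. The full relation $1 \relto H$ and the graph of the evident
functor $H \to K$ are subgroupoids of $1 \times H$ and of $H \times K$. Their
composite is the three-element set $A \cup B$, which is not a subgroup of~$K$.
(That relations between groupoids do not give a category was noted
in~\cite[Section~4]{heunentull} and~\cite[Section~1]{granheunentull}.) What
holds of~\cite[Theorem~16]{hcc} is therefore the bijection on objects and on
morphisms, given by Theorems~\ref{thm:bijection} and~\ref{thm:morphisms}(a).
It leaves relations unchanged, so it preserves identities and all composites
that exist.

\section{H*-algebras and semigroupoids}
\label{sec:hstar}

In~\cite[Section~3]{hcc} the correspondence is generalized by dropping units
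on both sides. This section shows that on both sides the units come back.

\begin{definition}[\cite{hcc}]
  A \emph{relative H*-algebra} is a relation $m \colon X \times X \relto X$
  that satisfies (M) and (A), and admits an involution $S \mapsto S^*$ on the
  subsets of $X$ with
  \begin{equation}
    m \circ (S^* \times 1) = (S^\dag \times 1) \circ m^\dag, \qquad
    m \circ (1 \times S^*) = (1 \times S^\dag) \circ m^\dag. \tag{H}
  \end{equation}
\end{definition}

Let $a^*$ range over the elements of $\{a\}^*$. For $S=\{a\}$, condition (H)
reads
\begin{equation}
  ax=y \iff \exists a^* .\; a^*y=x, \qquad\quad
  xa=y \iff \exists a^* .\; ya^*=x. \tag{H$'$}
\end{equation}

\subsection{From H*-algebras to groupoids}

Abramsky and Heunen~\cite{abramskyheunen} proved that (H) and (A) imply (F),
and obtained units in $\cat{Rel}$ in the commutative case. Without
commutativity, (F), (M) and (A) do not imply (U), as the product $ab=a$ on a
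two-element set shows. With (H) in place of (F) they do.

\begin{theorem}
  Relative H*-algebras are the same as relative Frobenius algebras, and hence
  as groupoids.
\end{theorem}
\begin{proof}
  A groupoid satisfies (H) with $S^*=S^{-1}$. Conversely, a relative
  H*-algebra satisfies (F), because by (H$'$) and (A)
  \begin{align*}
    ab=cd &\iff \exists a^* .\; a^*(cd)=b \\
          &\iff \exists a^* .\; (a^*c)d=b
           \iff \exists e .\; ae=c \text{ and } ed=b.
  \end{align*}

  It remains to prove (U). By (H$'$), we have $a(a^*y)=y$ whenever
  $a^*y\defined$. So by (A), any defined product $aa^*$ is left neutral.
  Symmetrically, any defined product $a^*a$ is right neutral.

  Given $a$, write $a=bc$ by (M). Then $ax=b$ for some $x \in \{c\}^*$, and
  so $a^*(ax)=x$ for some $a^*$. Hence $a^*a\defined$, and therefore
  $a(a^*a)=a=(aa^*)a$. Thus $a$ is fixed by a right neutral element on its
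  right and by a left neutral element on its left.

  Finally, let $e$ be left neutral, and take $e^*$ with $ee^*e=e$ as above.
  Then $e^*=ee^*$ is left neutral, and so $e=e^*e$ is right neutral.
  Symmetrically, right neutral elements are left neutral. So the set of
  neutral elements satisfies (U).
\end{proof}

\subsection{From semigroupoids to groupoids}

A \emph{semigroupoid} is defined like a small category, but without
identities. Following~\cite{hcc}, we assume that each object is the source or
target of some morphism. A \emph{pseudoinverse} of $h$ is a morphism $h^*$ with
$hh^*h=h$ and $h^*hh^*=h^*$. The semigroupoid is \emph{regular} if each
morphism has one. It is \emph{locally cancellative} if, for all $f,g,h$ and
all pseudoinverses $h^*$ of $h$,
\[
  fhh^*=gh^* \implies fh=g, \qquad\quad h^*hf=h^*g \implies hf=g.
\]

\begin{proposition}
  Locally cancellative regular semigroupoids are the same as groupoids.
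\end{proposition}
\begin{proof}
  Taking $f=gh^*$ in the first implication gives $gh^*h=g$ whenever
  $gh^*\defined$. Taking $f=h^*g$ in the second gives $hh^*g=g$ whenever
  $h^*g\defined$. Since $h$ is a pseudoinverse of $h^*$, both equations also
  hold with $h$ and $h^*$ exchanged. So $h^*h$ and $hh^*$ are identities on
  the source and target of $h$, and $h^*$ is inverse to~$h$. Conversely, in a
  groupoid inverses are pseudoinverses, and every morphism can be cancelled.
\end{proof}

Thus, on objects, the correspondence of~\cite[Section~3]{hcc} is the bijection
of Theorem~\ref{thm:bijection}. The quotient of~\cite[Section~4]{hcc}, which
identifies the idempotents at each object, changes nothing, because a groupoid
has only one idempotent at each object.

\end{document}
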